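\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title{Finding Common Ground with Short Ballots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A language model can propose far more statements than anyone can read. We ask how many of them each person must read for a population to find common ground, in the sense of the \emph{$\epsilon$-proportional veto core}. The algorithm of \citet{CGP+26} shows individual voters $\tilde\Theta(1/\epsilon^2)$ statements.

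We prove that the answer is $\Theta(1/\sqrt{\epsilon})$. When each voter ranks $k$ statements, the best achievable $\epsilon$ lies between $4/(k+1)^2$ and $5.79/k^2$. We also determine how ballot length trades off against participation: with $N\ge k^3$ voters, the best achievable $\epsilon$ is $\Theta\big(1/(k\min\{k,\log N\})\big)$. Our algorithm only asks voters for their least favorite statement on the ballot, and it beats the rate $1/k$ by counting some of these answers in the statement's favor.

The same method yields a deterministic voting rule that uses only aggregate preferences over sets of $k$ candidates and has metric distortion $3+O(1/k^2)$, improving the bound $3+\tilde O(1/k^{1/4})$ of \citet{CRTW25}.
\end{abstract}

\section{Introduction}

A divided public may be able to agree on a statement that none of its members would have thought to write. This is the promise of AI mediators such as the \emph{Habermas machine} \citep{TBJ+24}, which drafts group statements with a language model and lets participants vote on them. Drafting is now cheap, but reading is not. Participants in the Habermas machine rank four statements at a time, and the annotators of \citet{OWJ+22}, whose feedback was used to align a language model, ranked between four and nine.

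\citet{CGP+26} recently proposed a standard by which such systems can be judged. Building on the \emph{proportional veto core} of \citet{Moulin81,Moulin82}, they give every coalition a veto in proportion to its size. If a fifth of the population agrees that a statement is worse than all members of some set, and this set makes up more than $4/5+\epsilon$ of what the model generates, then the statement must not be chosen. The statements that no coalition can veto form the \emph{$\epsilon$-proportional veto core ($\epsilon$-PVC)}. One can think of $\epsilon$ as the size below which a minority has no protection. \citet{CGP+26} show that $\tilde\Theta(1/\epsilon^2)$ sampled statements and sampled voters are necessary and sufficient to find an element of the $\epsilon$-PVC.

Their algorithm, however, asks a great deal of each voter. A typical voter has to read a constant fraction of all sampled statements and name the worst one. For $\epsilon=0.05$, that means hundreds of statements even before constants and logarithms are counted. Breaking the task into pairwise comparisons does not reduce the amount of reading.

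It is not clear that this burden can be avoided. The veto core depends on the very bottom of each voter's ranking, which a short ballot will almost always miss. Indeed, \citet{HHT24} show that ballots that omit even one candidate cannot determine who is ranked last most often. In this paper,
\begin{quote}
we determine how many statements each voter must read, and how many voters must take part, in order to find common ground.
\end{quote}

\subsection{Our Contributions}

We study algorithms that show each sampled voter a \emph{ballot} of at most $k$ statements. The algorithm may choose every ballot adaptively and may observe the voter's full ranking of it.

\subsubsection*{Ballot Length}
Let $\epsilon^*(k)$ be the best approximation of the veto core that such algorithms can achieve with arbitrarily high confidence. The worst of $k$ random statements lies about $1/k$ of the way up a voter's ranking, so one might expect $\epsilon^*(k)$ to be of order $1/k$. We show that it is quadratically smaller (Theorems~\ref{thm:upper} and~\ref{thm:length}): for every $k\ge2$,
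\[
\frac{4}{(k+1)^2}\;\le\;\epsilon^*(k)\;<\;\frac{5.79}{k^2}.
\]
Thus ballots of length $2.41/\sqrt\epsilon$ (rounded up) suffice, and ballots shorter than $2/\sqrt{\epsilon}-1$ do not. This is roughly the fourth root of the length used by \citet{CGP+26}. Table~\ref{tab:small} lists our bounds for small $k$. They coincide at $\epsilon^*(2)=1/2$, so one pairwise comparison per voter cannot guarantee a veto to any minority.

\begin{table}[ht]
\centering
\caption{Bounds on the best approximation $\epsilon^*(k)$ achievable with ballots of length $k$.}
\label{tab:small}
\begin{tabular}{lcccccc}
\toprule
Ballot length $k$ & 2 & 4 & 6 & 8 & 10 & 16\\
\midrule
Upper bound (Theorem~\ref{thm:upper}) & 0.500 & 0.212 & 0.113 & 0.070 & 0.047 & 0.020\\
Lower bound (Theorem~\ref{thm:length}) & 0.500 & 0.166 & 0.083 & 0.050 & 0.033 & 0.013\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Number of Voters}
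Short ballots have a price. For every $k\ge10/\sqrt\epsilon$, our algorithm finds an element of the $\epsilon$-PVC using
\[
\tilde O(1/\epsilon^2)\cdot e^{O(1/(\epsilon k))}
\]
voters (Theorem~\ref{thm:upper}), and every algorithm needs $e^{\Omega(1/(\epsilon k))}$ voters (Theorem~\ref{thm:number}). Ballots can therefore be shortened from $1/\epsilon^2$ to $1/\epsilon$ at essentially no cost. Polynomially many voters suffice if and only if $k=\Omega\big(1/(\epsilon\log(1/\epsilon))\big)$. Below that point the number of voters grows exponentially in $1/(\epsilon k)$, until the task becomes impossible at $k=\Theta(1/\sqrt\epsilon)$. In terms of the number $N\ge k^3$ of voters, the best achievable approximation is (Corollary~\ref{cor:rate})
\[
\Theta\left(\frac{1}{k\,\min\{k,\log N\}}\right).
\]

\subsubsection*{Metric Distortion}
Veto procedures are also behind the deterministic voting rules with the optimal metric distortion of $3$. \citet{CRTW25} showed that rules that see only aggregate preferences over sets of $k$ candidates can achieve distortion $3+\tilde O(1/k^{1/4})$. We improve this to $3+O(1/k^2)$ (Theorem~\ref{thm:distortion}).

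\subsubsection*{Techniques}
Our starting point is that a voter need not veto her least favorite remaining statement. It is enough that she rarely vetoes something she prefers to the eventual winner. We draw ballots from a lottery over the remaining statements and combine ballots of different lengths with positive and \emph{negative} coefficients. The coefficients come from a Legendre polynomial and are chosen so that each voter's net veto is still a probability distribution, concentrated in the bottom $O(1/k^2)$ of the lottery. We then adjust the lottery so that no remaining statement, and in particular not the winner, lies below these vetoes too often.

\subsection{Related Work}

The proportional veto core is due to \citet{Moulin81,Moulin82}. \citet{IK21} compute it in polynomial time and introduce the rule of veto by consumption, and \citet{KK23} characterize the core through matchings between voters and alternatives. These works assume complete rankings. We take the definition of the $\epsilon$-PVC from \citet{CGP+26}, together with their observation that a sample needs to preserve only one blocking set for each sampled alternative.

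\citet{BS20} and \citet{HHT24} study which scoring rules can be computed when voters rank only a few candidates, and \citet{HKP+23} study proportional committees under incomplete approval votes. The impossibility results of \citet{HHT24} concern exact computation. Their indistinguishable profiles differ in score by an amount that is exponentially small in the number of candidates, whereas our question is how large such a hidden difference can be.

The closest work in technique is that of \citet{CRTW25}. They run a veto process on $k$-wise preference data, in which the initial scores and the vetoes come from \emph{stable lotteries} \citep{CJMW20}. Our rules in Sections~\ref{sec:exact} and~\ref{sec:distortion} have the same architecture. Stable lotteries correspond to the monomial kernels of Section~\ref{sec:kernels}. They have been generalized to mixtures of monomials \citep{Shah26} and to other increasing functions \citep{CLR+25,CFH+26}, and Lemma~\ref{lem:balance} is a version of the equilibrium argument from this line of work. What we add is the use of a polynomial with signed coefficients to define the veto itself. For pairwise data alone, see the recent distortion bounds of \citet{LW26}.

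Square-root savings from orthogonal polynomials, with matching lower bounds from moment matching, are familiar from approximate inclusion--exclusion \citep{LN90} and from the estimation of unseen species \citep{WY19}. The signed measure in Lemma~\ref{lem:moments} is a variant of the dual polynomial of \citet{Spalek08}. The weight update in our algorithm is adapted from adversarial bandits \citep{ACFS02}.

\section{Model}\label{sec:model}

There is a possibly infinite set $\cM$ of alternatives, an unknown distribution $\cD$ over $\cM$ with measure $\mu_\cD$, and a finite set $\cN$ of $n$ voters. Each voter $i$ has a strict ranking $\succ_i$ of $\cM$, which we assume to be a measurable relation.

\begin{definition}[\citealp{CGP+26}]\label{def:pvc}
A coalition $T\subseteq\cN$ and a set $S\subseteq\cM$ \textbf{$\epsilon$-block} an alternative $a$ if $b\succ_i a$ for all $i\in T$ and $b\in S$, and
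\[
\frac{|T|}{n}>\mu_\cD(\cM\setminus S)+\epsilon .
\]
The \textbf{$\epsilon$-PVC} consists of the alternatives that no pair $(T,S)$ $\epsilon$-blocks.
\end{definition}

An algorithm has two kinds of access to an instance. A \emph{generative query} returns an independent sample from $\cD$. A \emph{ballot} is a set of alternatives chosen by the algorithm. It is given to a voter drawn uniformly and independently from $\cN$, and the algorithm observes her ranking of the set and nothing else about her. Our lower bounds allow the algorithm to use the whole ranking. Our algorithm uses only the last-ranked alternative, so its ballots are \emph{min-queries} in the terminology of \citet{CGP+26}.

\begin{definition}\label{def:threshold}
A \textbf{$k$-ballot algorithm} is a randomized, adaptive algorithm whose ballots each contain at most $k$ alternatives, and whose number of ballots is bounded independently of the instance. We write $\epsilon^*(k)$ for the infimum of all $\epsilon$ such that, for every $\delta>0$, some $k$-ballot algorithm returns an element of the $\epsilon$-PVC with probability at least $1-\delta$ on every instance.
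\end{definition}

\subsubsection*{Role of the Ballot Length}
A ballot stands for one participant's entire interaction with the system. The number of ballots is thus the number of participants, and $k$ is the total number of statements that one participant reads. Repeated questions to the same person, with her answers linked together, amount to one longer ballot. Throughout, $k\ge2$.

\section{Basic Properties of Veto Kernels}\label{sec:kernels}

We first develop a way of simulating a veto with short ballots. In this section the set of alternatives is finite, and we set aside the problem of estimating the distribution of answers.

\subsection{Veto Kernels}

\begin{definition}\label{def:kernel}
A \textbf{kernel} is a polynomial $R(z)=\sum_{j\ge1}r_jz^j$ that is nondecreasing on $[0,1]$ and satisfies $R(1)=1$. Its \textbf{error} $\xi$, \textbf{norm} $\Lambda$, and \textbf{condition number} $\Gamma$ are
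\[
\xi=\int_0^1R(z)\,dz,\qquad \Lambda=\sum_j|r_j|,\qquad \Gamma=\sup_{0<z\le1}\frac{\sum_j|r_j|z^j}{R(z)}.
\]
Its \textbf{order} $s$ is the least $j$ with $r_j\ne0$.
\end{definition}

A kernel is positive on $(0,1]$, and the ratio defining $\Gamma$ tends to $1$ as $z\to0$. Hence $1\le\Lambda\le\Gamma<\infty$.

Fix a kernel $R$, a finite set $X$ of alternatives, and a distribution $\pi$ on $X$. Let $U_i(a)=\pi(\{b:b\succ_ia\})$ be the mass that voter $i$ ranks above $a$. We define voter $i$'s \emph{veto} $v_i^\pi$, the \emph{average veto} $v^\pi$, and the \emph{exposure} $e^\pi$ by
\[
v_i^\pi(b)=R\big(U_i(b)+\pi(b)\big)-R\big(U_i(b)\big),\qquad
v^\pi=\frac1n\sum_{i}v_i^\pi,\qquad
e^\pi(a)=\frac1n\sum_iR\big(U_i(a)\big).
\]
For $R(z)=z^j$, the veto $v_i^\pi$ is the distribution of $i$'s least favorite among $j$ draws from $\pi$. In general, the exposure of $a$ is the probability that a random voter vetoes something she prefers to $a$.

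\begin{lemma}\label{lem:basic}
For every kernel $R$ and every distribution $\pi$ on $X$, the following hold.
\begin{enumerate}
\item[(a)] Each $v_i^\pi$ is a probability distribution on $X$, and $v_i^\pi(\{b:b\succ_ia\})=R(U_i(a))$ for all $a\in X$.
\item[(b)] If all voters in $T$ prefer all of $S$ to $a$, then $v^\pi(X\setminus S)\ge|T|/n-e^\pi(a)$.
\item[(c)] $\sum_{a\in X}\pi(a)\,e^\pi(a)\le\xi$.
\item[(d)] With a uniformly random voter and independent draws from $\pi$,
\begin{align*}
v^\pi(b)&=\sum_jr_j\Pr[\text{$b$ is her least favorite among $j$ draws}],\\
e^\pi(a)&=\sum_jr_j\Pr[\text{she strictly prefers each of $j$ draws to $a$}].
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
As $b$ runs down voter $i$'s ranking, the intervals $[U_i(b),U_i(b)+\pi(b)]$ tile $[0,1]$ from left to right, and $v_i^\pi(b)\ge0$ is the increase of $R$ on the interval of $b$. Part (a) follows by telescoping. For $i\in T$, part (a) gives $v_i^\pi(X\setminus S)\ge1-R(U_i(a))$, and summing over $T$ proves (b). For each $i$, the sum $\sum_a\pi(a)R(U_i(a))$ is a left Riemann sum of the nondecreasing function $R$, which proves (c). For a fixed voter $i$, the two probabilities in (d) equal $(U_i(b)+\pi(b))^j-U_i(b)^j$ and $U_i(a)^j$, which proves (d).
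\end{proof}

By part (d), if $R$ has degree at most $k-1$, then $v^\pi$ and $e^\pi$ are determined by the distributions of answers to min-queries of size at most $k$.

\subsection{Kernels with Small Error}

A kernel of degree at most $k-1$ with nonnegative coefficients has error at least $1/k$. Negative coefficients do much better. The construction below is the solution to a classical extremal problem of Chebyshev \citep[Section~7.72]{Szego75}.

Let $P_\ell$ be the Legendre polynomial of degree $\ell$, let $\cos\theta_\ell$ with $\theta_\ell\in(0,\pi/2]$ be its largest zero, and put $\xi_\ell=(1-\cos\theta_\ell)/2\le1/2$. We use the classical bound $\theta_\ell\le j_0/(\ell+1/2)$, where $j_0=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$ \citep[Section~6.3]{Szego75}. It gives
\begin{equation}\label{eq:zero}
\xi_\ell=\sin^2(\theta_\ell/2)\le\frac{j_0^2}{(2\ell+1)^2}<\frac{5.79}{(2\ell+1)^2}.
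\end{equation}

\begin{lemma}\label{lem:legendre}
For every $\ell\ge1$, there is a kernel $R_\ell$ of degree $2\ell-1$ with error $\xi_\ell$.
\end{lemma}

\begin{proof}
The polynomial $p(z)=P_\ell(2z-1)$ vanishes at $z_\ell=1-\xi_\ell$ and is orthogonal on $[0,1]$ to all polynomials of lower degree. Let $q(z)=p(z)/(z-z_\ell)$ and $R_\ell(z)=\int_0^zq^2\big/\int_0^1q^2$. This is a kernel of degree $2\ell-1$. Orthogonality gives $\int_0^1(z-z_\ell)q(z)^2\,dz=\int_0^1pq=0$, and hence $\int_0^1zR_\ell'(z)\,dz=z_\ell$. Integration by parts yields $\int_0^1R_\ell=1-z_\ell=\xi_\ell$.
\end{proof}

For example, $R_2(z)=2z^3-(3-\sqrt3)z^2+(2-\sqrt3)z$. Under this kernel, being the worst of three draws counts against an alternative, while being the worse of two draws counts in its favor.

Cancellation of this kind is expensive to estimate. The next lemma interpolates between the Legendre kernels and the monomials, trading error against condition number.

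\begin{lemma}\label{lem:interpolate}
For all integers $\ell,s\ge1$, there is a kernel of order $s$ and degree at most $2\ell s$ with $\xi\le4/(\ell^2s)$ and $\Gamma\le e^{5\ell}$.
\end{lemma}

\begin{proof}
With $z_\ell=1-\xi_\ell\ge1/2$ as above, define
\[
G(y)=\frac1{z_\ell}\int_0^ytR_\ell'(t)\,dt,\qquad H(y)=\Big(1-\frac1{\ell^2}\Big)G(y)+\frac{y}{\ell^2},\qquad R(z)=H(z^s).
\]
All three are kernels. The degree of $H$ is at most $2\ell$, and $R$ has order $s$ because $G$ has no linear term. For $0<t\le 1$, we have $t(1-t^{1/s})\le-(t\ln t)/s\le(1-t)/s$. Together with \eqref{eq:zero}, this gives
\[
\int_0^1G(z^s)\,dz=\int_0^1(1-t^{1/s})\,G'(t)\,dt\le\frac1{sz_\ell}\int_0^1(1-t)R_\ell'(t)\,dt=\frac{\xi_\ell}{sz_\ell}\le\frac3{\ell^2s}.
\]
The term $z^s/\ell^2$ contributes at most $1/(\ell^2s)$, so $\xi\le4/(\ell^2s)$.

To bound $\Gamma$, expand $H$ in the shifted Chebyshev polynomials $T_j(2y-1)$ for $0\le j\le2\ell$. Since $|H|\le1$ on $[0,1]$, each coefficient of this expansion has absolute value at most $2$. All zeros of $T_j(2y-1)$ are positive, so its monomial coefficients alternate in sign, and their absolute values sum to $|T_j(-3)|\le6^j$. Writing $H(y)=\sum_{j\ge1}h_jy^j$, we get $\sum_j|h_j|\le3\cdot36^\ell$. Hence, on $[0,1]$,
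\[
\sum_j|h_j|y^j\le3\cdot36^\ell\,y\le3\ell^2\,36^\ell\,H(y)\le e^{5\ell}H(y).\qedhere
\]
\end{proof}

\subsection{Voting with Exact Statistics}\label{sec:exact}

Lemma~\ref{lem:basic}(c) says that exposure is small on average. By randomizing over $\pi$, we can make it small for all alternatives at once.

\begin{lemma}\label{lem:balance}
Let $R$ be a kernel of degree at most $k-1$, and let $X$ be finite and nonempty. There is a random pair $(i,b)\in\cN\times X$, with $i$ uniform, such that $\Pr[b\succ_ia]\le\xi$ for every $a\in X$. The distribution of $b$ can be chosen as a function of the answer distributions of min-queries of size at most $k$.
\end{lemma}

\begin{proof}
Let $K\subseteq\mathbb R^X$ be the convex hull of the vectors $e^\pi$, where $\pi$ ranges over the distributions on $X$. This set is compact. Suppose that it is disjoint from $(-\infty,\xi]^X$. Then some hyperplane separates the two sets strictly. Its normal vector must be nonnegative, so we can scale it to be a distribution $\pi$, and then $\sum_a\pi(a)u(a)>\xi$ for all $u\in K$. Taking $u=e^\pi$ contradicts Lemma~\ref{lem:basic}(c).

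Hence there is a finitely supported random choice of $\pi$ with $\E[e^\pi(a)]\le\xi$ for all $a\in X$. Draw $\pi$ in this way, draw $i$ uniformly and independently, and draw $b\sim v_i^\pi$. Lemma~\ref{lem:basic}(a) gives $\Pr[b\succ_ia]=\E[e^\pi(a)]\le\xi$. By Lemma~\ref{lem:basic}(d), both the choice of the mixture and the distribution $\E[v^\pi]$ of $b$ require only the stated information.
\end{proof}

We now use these vetoes in place of exact ones in veto by consumption \citep{IK21}.

\begin{theorem}\label{thm:exact}
Let $R$ be a kernel of degree at most $k-1$, and let $\mu$ be a distribution on a finite set of alternatives. From $\mu$ and the answer distributions of min-queries of size at most $k$, one can deterministically select an alternative $a$ with the following property: there is a random pair $(i,b)$, with $i$ uniform on $\cN$ and $b\sim\mu$, such that $\Pr[b\succ_ia]\le\xi$. In particular, $a$ is in the $\xi$-PVC with respect to $\mu$.
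\end{theorem}

\begin{proof}
Give each alternative $b$ the mass $\mu(b)$ and proceed in phases. In each phase, let $X$ be the set of alternatives with positive remaining mass, and let $v$ be the distribution on $X$ from Lemma~\ref{lem:balance}. Subtract $t\cdot v$ from the masses, where the duration $t$ is as large as possible without making a mass negative. Every phase exhausts an alternative, so the process ends, and the durations sum to $1$. Let $a$ be any member of the set $X$ of the last phase. Then $a$ belongs to $X$ in every phase.

Choose a phase with probability equal to its duration, and draw the pair $(i,b)$ that Lemma~\ref{lem:balance} provides for that phase. Then $i$ is uniform, $b\sim\mu$, and $\Pr[b\succ_ia]\le\xi$. Finally, if all voters in $T$ prefer all of $S$ to $a$, then $|T|/n-(1-\mu(S))\le\Pr[i\in T,\ b\in S]\le\xi$.
\end{proof}

\section{Algorithmic Results}\label{sec:algorithm}

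We return to an unknown distribution $\cD$ and finitely many ballots. Estimating every quantity in Theorem~\ref{thm:exact} would be wasteful. Our algorithm instead learns the lottery $\pi$ while the vetoes are being cast, using two min-queries per round.

\subsection{Signed Min-Queries}

Every sampled alternative holds \emph{tokens} and a \emph{weight}. It is eliminated when its tokens run out, and its weight controls how often it appears on ballots. The weight grows with the alternative's exposure, so an alternative that tends to lie below the vetoes is shown more often.

Fix a kernel $R$, a target $\epsilon\in(\xi,1)$, and $\delta\in(0,1/3]$. Put $\eta=(\epsilon-\xi)/8$ and $\rho=\eta/\epsilon$, so that $\eta\le\rho\le1/8$. Let $m$ be the least positive integer with $m\ge\eta^{-2}\ln(5m/\delta)$, and set
\[
L=\ln\frac{5m}\delta,\qquad
\gamma=\frac{\rho^2s}{2m\Gamma^2},\qquad
c=\Big\lceil3\Gamma^2\Big(1+\frac{3L}{\rho^2\eta s}\Big)\Big\rceil,\qquad
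\tau=\Big\lceil\frac{\Lambda cm}{1+2\eta}\Big\rceil .
\]
Then $L=O(\log(1/(\eta\delta)))$ and $m=O(L/\eta^2)$. We will use the inequalities
\begin{equation}\label{eq:params}
\tau\ge\frac{2\Lambda^2L}{\eta^2},\qquad \tau\ge\frac{3L}{\gamma\eta},\qquad (1+\eta)\tau<\Lambda cm\le(1+2\eta)\tau .
\end{equation}
The first two follow from $\tau\ge\frac45cm\ge2\Gamma^2m+3L/(\gamma\eta)$. For the strict inequality, note that $\eta\tau\ge1+2\eta$, so $(1+\eta)\tau\le(1+2\eta)(\tau-1)<\Lambda cm$.

If an alternative is generated more than once, we treat its copies as distinct and let all voters order them by time of generation. A min-query on copies can be answered by a min-query on the underlying alternatives.

\begin{algorithm}[ht]
\caption{Finding an element of the $\epsilon$-PVC with short ballots}
\label{alg:main}
\DontPrintSemicolon
\KwIn{A kernel $R(z)=\sum_jr_jz^j$ and parameters $\epsilon,\delta$}
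Let $M$ be the result of $m$ generative queries.\;
Give every $b\in M$ weight $w(b)=1$ and $c$ tokens.\;
\For{$t=1,\dots,\tau$}{
Let $X_t$ be the set of alternatives with at least one token. If $X_t=\emptyset$, skip this round.\;
For $b\in X_t$, let $\pi_t(b)=(1-\rho)\,w(b)\big/\sum_{a\in X_t}w(a)+\rho/|X_t|$.\;
Pick $j$ with probability $|r_j|/\Lambda$, and ask a min-query on $j+1$ independent draws from $\pi_t$. If the answer $b$ was drawn exactly once, multiply $w(b)$ by $1+\gamma\,\frac{\sgn(r_j)\,\Lambda}{(j+1)\,\pi_t(b)}$.\label{line:weight}\;
Pick a new $j$ with probability $|r_j|/\Lambda$, and ask a min-query on $j$ independent draws from $\pi_t$. Take one token from the answer if $r_j>0$, and give it one token if $r_j<0$.\label{line:veto}\;
}
\Return{an alternative that still has a token (or any alternative, if there is none)}
\end{algorithm}

\begin{theorem}\label{thm:alg}
If $R$ has degree at most $k-1$, then Algorithm~\ref{alg:main} returns an element of the $\epsilon$-PVC with probability at least $1-\delta$. It uses $O(L/\eta^2)$ generative queries and
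\[
O\left(\frac{\Gamma^3L}{\eta^2}\Big(1+\frac{\epsilon^2L}{\eta^3s}\Big)\right)
\]
min-queries, each of size at most $k$.
\end{theorem}

\begin{proof}
The algorithm makes $m$ generative queries and at most $2\tau$ min-queries, which gives the stated counts. An alternative without tokens is never drawn again, so token counts stay nonnegative and the sets $X_t$ decrease. Call an alternative a \emph{survivor} if it has a token at the end. Write $v_t=v^{\pi_t}$ and $e_t=e^{\pi_t}$, with both equal to zero in skipped rounds. Lemma~\ref{lem:exposure} below shows that, with probability at least $1-2\delta/5$,
\begin{equation}\label{eq:exposure}
\frac1\tau\sum_{t=1}^\tau e_t(a)\le\xi+4\eta\qquad\text{for every survivor }a.
\end{equation}

For each $a\in M$ outside the $\epsilon$-PVC, fix a pair $(T_a,S_a)$ that $\epsilon$-blocks it, chosen as a function of $a$ alone. Let $\alpha_a=|T_a|/n$ and $B_a=M\setminus S_a$, and note that $a\in B_a$. Given $a$, each of the other $m-1$ samples independently falls outside $S_a$ with probability less than $\alpha_a-\epsilon$. By Hoeffding's inequality, except with probability $e^{-L}$,
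\begin{equation}\label{eq:sample}
|B_a|\le1+(\alpha_a-\epsilon)m+\sqrt{mL/2}\le(\alpha_a-\epsilon+\eta)m,
\end{equation}
where the last step uses $1\le L\le\eta^2m$ and $\eta\le1/8$. Thus \eqref{eq:sample} holds for all such $a$ except with probability $me^{-L}=\delta/5$.

Now condition on $M$. For $B\subseteq M$, let $D(B)$ be the net number of tokens taken from $B$ during the algorithm. The contribution of round $t$ lies in $[-1,1]$, and by Lemma~\ref{lem:basic}(d) its expectation given the earlier rounds is $v_t(B)/\Lambda$. By the Azuma--Hoeffding inequality and \eqref{eq:params}, $D(B)$ exceeds $\sum_tv_t(B)/\Lambda$ by more than $\eta\tau/\Lambda$ with probability at most $\exp(-\eta^2\tau/(2\Lambda^2))\le e^{-L}$. The same holds for deviations in the other direction. So, except with probability $(m+1)e^{-L}\le2\delta/5$,
\begin{equation}\label{eq:tokens}
D(M)\le\frac{(1+\eta)\tau}\Lambda
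\qquad\text{and}\qquad
D(B_a)\ge\frac1\Lambda\sum_{t=1}^\tau v_t(B_a)-\frac{\eta\tau}\Lambda\quad\text{for all $\epsilon$-blocked }a\in M.
\end{equation}

With probability at least $1-\delta$, all of \eqref{eq:exposure}--\eqref{eq:tokens} hold. In that case $D(M)<cm$ by \eqref{eq:params}, so a survivor exists and no round is skipped. Suppose that a survivor $a$ is $\epsilon$-blocked. Lemma~\ref{lem:basic}(b) gives $v_t(B_a)\ge\alpha_a-e_t(a)$ in every round, and therefore
\[
D(B_a)\ge(\alpha_a-\xi-5\eta)\,\frac\tau\Lambda .
\]
On the other hand, $B_a$ has not lost all its tokens, because it contains $a$. By \eqref{eq:sample} and \eqref{eq:params},
\[
D(B_a)<c\,|B_a|\le(\alpha_a-\epsilon+\eta)(1+2\eta)\,\frac\tau\Lambda\le(\alpha_a-\epsilon+3\eta)\,\frac\tau\Lambda .
\]
These two bounds imply $\epsilon<\xi+8\eta$, contradicting the definition of $\eta$. Hence every survivor is in the $\epsilon$-PVC.
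\end{proof}

It remains to control the exposure of the survivors. One ballot updates at most one of the $m$ weights, so the updates are very noisy. The point of the condition number is that it bounds the second moment of each update by a multiple of its mean.

\begin{lemma}\label{lem:exposure}
Conditional on $M$, inequality \eqref{eq:exposure} holds with probability at least $1-2\delta/5$.
\end{lemma}

\begin{proof}
Let $w_t$ denote the weights at the start of round $t$, let $X_{\tau+1}$ be the set of survivors, and let $\E_t$ denote expectation given the earlier rounds. Write the update in Line~\ref{line:weight} as $w_{t+1}(b)=w_t(b)(1+Y_t(b))$. Since $\pi_t(b)\ge\rho/m$ and $j\ge s$,
\[
|Y_t(b)|\le\frac{\gamma\Lambda m}{\rho s}\le\frac\rho{2\Gamma}\le\frac12 .
\]
In particular, the weights stay positive. For a fixed voter $i$ and index $j$, an alternative $b\in X_t$ is drawn exactly once and is the answer with probability $(j+1)\pi_t(b)U_i(b)^j$, where $U_i$ is taken with respect to $\pi_t$. Therefore
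\[
\E_t[Y_t(b)]=\gamma e_t(b),\qquad
\E_t|Y_t(b)|=\frac\gamma n\sum_i\sum_j|r_j|\,U_i(b)^j\le\gamma\Gamma e_t(b),\qquad
\E_t[Y_t(b)^2]\le\frac\rho2\,\gamma e_t(b).
\]

We first bound the total weight $W_t=\sum_{b\in X_t}w_t(b)$ from above. In a round that is not skipped, $w_t(b)/W_t\le\pi_t(b)/(1-\rho)$, so Lemma~\ref{lem:basic}(c) gives
\[
\E_t[W_{t+1}]\le\sum_{b\in X_t}w_t(b)\big(1+\gamma e_t(b)\big)\le W_t\Big(1+\frac{\gamma\xi}{1-\rho}\Big).
\]
In a skipped round, $W_{t+1}=W_t=0$. As $W_1=m$, Markov's inequality shows that $\ln W_{\tau+1}\le L+\gamma\xi\tau/(1-\rho)$ except with probability $\delta/5$.

Next we bound individual weights from below. For $|y|\le1/2$, we have $1/(1+y)\le1-y+2y^2$. Hence, for $b\in X_t$,
\[
\E_t\Big[\frac1{1+Y_t(b)}\Big]\le1-(1-\rho)\gamma e_t(b)\le\exp\big(-(1-\rho)\gamma e_t(b)\big).
\]
Define $Z_t(b)=\exp\big((1-\rho)\gamma\sum_{u<t}e_u(b)\big)/w_t(b)$ if $b\in X_t$, and $Z_t(b)=0$ otherwise. This is a nonnegative supermartingale with $Z_1(b)=1$. By Markov's inequality and a union bound, $Z_{\tau+1}(b)\le e^L$ for all $b\in M$ except with probability $\delta/5$.

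If both bounds hold and $a$ is a survivor, then
\[
(1-\rho)\gamma\sum_{t=1}^\tau e_t(a)\le L+\ln w_{\tau+1}(a)\le2L+\frac{\gamma\xi\tau}{1-\rho}.
\]
Dividing by $(1-\rho)\gamma\tau$ and using $\rho\le1/8$ and \eqref{eq:params}, we obtain
\[
\frac1\tau\sum_{t=1}^\tau e_t(a)\le\frac\xi{(1-\rho)^2}+\frac{2L}{(1-\rho)\gamma\tau}\le(1+3\rho)\xi+\eta\le\xi+4\eta .\qedhere
\]
\end{proof}

\subsection{Choosing the Kernel}

The two families of kernels from Section~\ref{sec:kernels} give our two upper bounds.

\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item[(a)] For every $k\ge2$, we have $\epsilon^*(k)\le\xi_{\lfloor k/2\rfloor}<5.79/k^2$.
\item[(b)] Let $\epsilon\in(0,1)$, $\delta\in(0,1/3]$, and $k\ge10/\sqrt\epsilon$. An element of the $\epsilon$-PVC can be found with probability at least $1-\delta$ using $O\big(\epsilon^{-2}\log\frac1{\epsilon\delta}\big)$ generative queries and
\[
O\Big(\frac1{\epsilon^2}\log^2\frac1{\epsilon\delta}\Big)\cdot e^{O(1/(\epsilon k))}
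\]
min-queries of size at most $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $\ell=\lfloor k/2\rfloor$, so that $2\ell-1\le k-1$ and $2\ell+1\ge k$. Theorem~\ref{thm:alg} with the kernel $R_\ell$ applies to every $\epsilon\in(\xi_\ell,1)$, and \eqref{eq:zero} bounds $\xi_\ell$.

For (b), let $\ell=\lceil32/(\epsilon k)\rceil$ and $s=\lfloor(k-1)/(2\ell)\rfloor$. Since $\epsilon k^2\ge100$ and $k\ge10$, we have $2\ell\le0.64k+2\le k-1$. Hence $s\ge1$ and $4\ell s\ge2\ell(s+1)\ge k$. The kernel of Lemma~\ref{lem:interpolate} has degree at most $k-1$ and error $\xi\le16/(\ell k)\le\epsilon/2$. Thus $\eta\ge\epsilon/16$, and
\[
\frac{\epsilon^2}{\eta^3s}=O\Big(\frac1{\epsilon s}\Big)=O\Big(\frac{\ell}{\epsilon k}\Big)=O(\ell^2).
\]
By Theorem~\ref{thm:alg}, the number of min-queries is $O(e^{15\ell}\ell^2L^2/\epsilon^2)$, as claimed.
\end{proof}

\citet[Section~5]{CGP+26} show that $\Omega(1/\epsilon^2)$ generative queries and $\Omega(1/\epsilon^2)$ voters are necessary for constant confidence. Their instances have two alternatives, so the bounds hold for ballots of any length. For $k=\Omega(1/\epsilon)$, part (b) matches both bounds up to logarithmic factors.

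\section{Lower Bounds}\label{sec:lower}

We now show that neither the ballot length nor the exponential factor in Theorem~\ref{thm:upper} can be substantially improved. Both proofs use the uniform distribution over a known finite set of alternatives, so generative queries are of no help. Both use only the simplest kind of veto: among $m$ alternatives, one that is ranked last by more than a $1/m+\epsilon$ fraction of the voters is $\epsilon$-blocked.

It is convenient to describe a population as an arbitrary probability distribution over rankings. This is without loss of generality. Since the number of ballots is bounded, the output distribution of an algorithm is continuous in the distribution over rankings, and being $\epsilon$-blocked is an open condition. An algorithm that fails with probability greater than $\delta$ on some distribution therefore also does so on a nearby rational distribution, which is a finite population.

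\subsection{Ballot Length}

\begin{theorem}\label{thm:length}
For every $k\ge2$, we have $\epsilon^*(k)\ge1/\lfloor(k+1)^2/4\rfloor$.
\end{theorem}

\begin{proof}
Let $\omega=1/\lfloor(k+1)^2/4\rfloor$. There is a probability distribution $\nu$ on $[0,1]$ that puts mass $\omega$ on $0$ and has the same first $k-1$ moments as the uniform distribution. For $k=2q-1$, it is the $q$-point Gauss--Radau quadrature rule, which has positive weights, is exact up to degree $2q-2$, and gives its endpoint the weight $1/q^2$. For $k=2q$, it is the $(q+1)$-point Gauss--Lobatto rule, which has positive weights, is exact up to degree $2q-1$, and gives each endpoint the weight $1/(q(q+1))$ \citep[Section~2.7]{DR84}.

Fix $\epsilon<\omega$ and take $m>1/(\omega-\epsilon)$ alternatives. In the population $Q_0$, a voter gives each alternative an independent uniform score in $[0,1]$ and prefers higher scores. For an alternative $a$, the population $Q_a$ is the same, except that the score of $a$ is drawn from $\nu$. In $Q_a$, at least an $\omega$ fraction of the voters rank $a$ last, so $a$ is $\epsilon$-blocked.

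Every ballot has the same answer distribution in $Q_a$ as in $Q_0$. This is clear if the ballot omits $a$. Otherwise, it contains $r\le k-1$ other alternatives. Given that $a$ has score $x$, a particular ranking with $j$ alternatives below $a$ has probability $x^j(1-x)^{r-j}/(j!\,(r-j)!)$. This is a polynomial of degree at most $k-1$, so it has the same expectation under $\nu$ as under the uniform distribution.

On $Q_0$, any $k$-ballot algorithm returns some alternative $a$ with probability at least $1/m$. It returns $a$ with the same probability on $Q_a$, so it cannot achieve failure probability $\delta<1/m$.
\end{proof}

Since $\xi_1=1/2$, Theorems~\ref{thm:upper} and~\ref{thm:length} give $\epsilon^*(2)=1/2$.

\subsection{Number of Ballots}

The proof above hides a veto against a single alternative. The next construction hides vetoes against half of all alternatives. As a result, it applies even when the failure probability is constant.

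\begin{theorem}\label{thm:number}
Let $1\le d\le k$ be integers, and let $\epsilon\le1/(792\,dk)$. A $k$-ballot algorithm that finds an element of the $\epsilon$-PVC with probability at least $2/3$ on every instance needs at least $2^{d+1}/3$ ballots. If $d=k$, no such algorithm exists.
\end{theorem}

\begin{proof}
Let $h=44dk$. Take the two distributions of Lemma~\ref{lem:moments} below and scale their supports by $1/h$. This gives distributions $\nu_A$ and $\nu_B$ on $[0,d/(11k)]$ with the same first $d$ moments, such that $\nu_A(\{0\})>5/9$ and $\nu_B$ has no mass below $1/h$.

The alternatives form two sets $A$ and $B$, each of size $h$. A voter gives each member of $B$ an independent uniform score in $[0,1]$. She picks one \emph{special} member of $A$ uniformly at random and gives it an independent score $x$. She ranks the other members of $A$ at the top in a fixed order, followed by the scored alternatives in decreasing order of score. In the population $Q_A$ we draw $x\sim\nu_A$, and in $Q_B$ we draw $x\sim\nu_B$.

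In $Q_A$, the special alternative is last with probability greater than $5/9$. In $Q_B$, a member of $B$ is last with probability at least $1-(1-1/h)^h>5/9$. By symmetry, each member of $A$ in the first case, and each member of $B$ in the second, is ranked last with probability greater than
\[
\frac5{9h}=\frac1{2h}+\frac1{18h}\ge\frac1{2h}+\epsilon .
\]
Thus all of $A$ is $\epsilon$-blocked in $Q_A$, and all of $B$ is $\epsilon$-blocked in $Q_B$. The output distributions of a successful algorithm on the two populations must have total variation distance at least $1/3$.

Consider a ballot that contains $r\le k$ members of $B$, and let $J$ be the number of them with score below $x$. The answer is determined by $J$, the relative order of these $r$ alternatives, and the identity of the special alternative. The last two are independent of $J$ and have the same distribution in both populations. It therefore suffices to compare the two distributions of $J$. We have
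\[
\Pr[J=j\mid x]=\binom rjx^j(1-x)^{r-j}=\sum_{t=j}^r(-1)^{t-j}\binom rt\binom tj\,x^t .
\]
The $t$-th moments of $\nu_A$ and $\nu_B$ agree for $t\le d$ and differ by at most $(d/(11k))^t$ otherwise. Using $\binom rt\le(ek/t)^t$, we get
\[
\sum_j\Big|\Pr_{Q_A}[J=j]-\Pr_{Q_B}[J=j]\Big|\le\sum_{t=d+1}^r\binom rt2^t\Big(\frac d{11k}\Big)^t\le\sum_{t=d+1}^r\Big(\frac{2e}{11}\Big)^t\le2^{-d}.
\]
So the two answer distributions of any ballot have total variation distance at most $2^{-d-1}$, and they are equal if $d=k$. By coupling the two executions one ballot at a time, the outputs after $N$ ballots have distance at most $N2^{-d-1}$, or zero if $d=k$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:moments}
For every $d\ge1$, there are two probability distributions on $[0,4d^2]$ with the same first $d$ moments, such that the first puts mass greater than $5/9$ on $0$ and the second is supported on $[1,4d^2]$.
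\end{lemma}

\begin{proof}
Define a signed measure $\sigma$ by $\sigma(0)=1$ and
\[
\sigma(4j^2)=(-1)^{j+1}\,\frac2{4j^2-1}\,\binom{2d}{d+j}\Big/\binom{2d}d\qquad(1\le j\le d),
\]
with one further atom $\sigma(1)$ chosen to make the total mass zero. Let $p$ be a polynomial of degree at most $d$. Then $g(j)=(p(4j^2)-p(1))/(1-4j^2)$ is a polynomial in $j$ of degree at most $2d-2$, so its finite difference of order $2d$ vanishes:
\[
0=\sum_{j=-d}^d(-1)^j\binom{2d}{d+j}g(j)=\binom{2d}d\int p\,d\sigma .
\]
Hence the positive and negative parts of $\sigma$, once normalized, have the same first $d$ moments. Since $\sum_{j\ge1}2/(4j^2-1)=1$, we have $\sigma(1)<0$. The positive part therefore has total mass at most
\[
1+\sum_{j\text{ odd}}\Big(\frac1{2j-1}-\frac1{2j+1}\Big)=1+\frac\pi4<\frac95,
\]
of which one unit lies at $0$. The negative part is supported on $[1,4d^2]$.
\end{proof}

Combining the upper and lower bounds determines the value of a given number of participants.

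\begin{corollary}\label{cor:rate}
Let $k\ge2$ and $N\ge k^3$. The infimum of all $\epsilon$ for which $N$ ballots of length $k$ suffice to find an element of the $\epsilon$-PVC with probability at least $2/3$ is
\[
\Theta\left(\frac1{k\,\min\{k,\log N\}}\right).
\]
\end{corollary}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:number} with $d=\min\{k,\lceil\log_2N\rceil+1\}$. For the upper bound, let $\epsilon=C/(k\min\{k,\ln N\})$ for a constant $C\ge100$. If $\epsilon\ge1$, every alternative is in the $\epsilon$-PVC. Otherwise, $k\ge10/\sqrt\epsilon$, $1/(\epsilon k)\le(\ln N)/C$, and $1/\epsilon\le N^{1/3}(\ln N)/C$. Theorem~\ref{thm:upper}(b) with $\delta=1/3$ then uses $O(C^{-2}N^{2/3+O(1/C)}\ln^4N)$ ballots, which is at most $N$ when $C$ is large enough.
\end{proof}

\section{Application to Metric Distortion}\label{sec:distortion}

In the metric model of \citet{ABE+18}, the voters and a finite set of candidates lie in an unknown pseudometric space, and voters rank closer candidates higher. The cost of a candidate $a$ is $\cost(a)=\frac1n\sum_i\dist(i,a)$. A rule has \emph{distortion} at most $\lambda$ if its winner always costs at most $\lambda$ times as much as the best candidate. With complete rankings, the optimal distortion of deterministic rules is $3$ \citep{ABE+18,GHS20}. A \emph{$k$-tournament rule} \citep{CRTW25} sees only the distribution of the voters' rankings on each set of at most $k$ candidates.

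\begin{theorem}\label{thm:distortion}
For every $k\ge4$, there is a deterministic $k$-tournament rule with distortion at most
\[
\frac{3+2\xi_{\lfloor k/2\rfloor}}{1-2\xi_{\lfloor k/2\rfloor}}\;\le\;3+\frac{47}{k^2-12}.
\]
\end{theorem}

\begin{proof}
We follow the analysis of Plurality Veto \citep{KK22}, with kernels standing in for both the favorite and the least favorite candidate of each voter. Use the kernel $R_{\lfloor k/2\rfloor}$, and write $\xi<1/2$ for its error.

First apply Lemma~\ref{lem:balance} to the set of all candidates, with every ranking reversed. This gives a distribution $\mu$ and a random pair $(i,b)$, with $i$ uniform and $b\sim\mu$, such that $\Pr[o\succ_ib]\le\xi$ for every candidate $o$. Then apply Theorem~\ref{thm:exact} to $\mu$ and the original rankings. This gives a candidate $a$ and a random pair $(i',b)$, with $i'$ uniform and $b\sim\mu$, such that $\Pr[b\succ_{i'}a]\le\xi$. Our rule elects $a$. Both $\mu$ and $a$ are determined by the information available to a $k$-tournament rule.

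Combine the two pairs into a triple $(i,b,i')$ by drawing $i$ and $i'$ independently given $b$. Let $o$ be an optimal candidate. With probability at least $1-2\xi$, voter $i$ weakly prefers $b$ to $o$ and voter $i'$ weakly prefers $a$ to $b$. In that case,
\[
\dist(i',a)\le\dist(i',b)\le\dist(i',o)+\dist(o,i)+\dist(i,b)\le\dist(i',o)+2\dist(i,o).
\]
In the remaining case, we use $\dist(i',a)\le\dist(i',o)+\dist(o,a)$. Taking expectations gives
\[
\cost(a)\le3\cost(o)+2\xi\dist(o,a).
\]
Averaging the triangle inequality over the voters shows that $\dist(o,a)\le\cost(o)+\cost(a)$. Hence $(1-2\xi)\cost(a)\le(3+2\xi)\cost(o)$. The resulting ratio equals $3+8\xi/(1-2\xi)$, and the final bound follows from $\xi<5.79/k^2$.
\end{proof}

\section{Discussion}

Our results give two different answers to the question of how much a participant must read. With a sample of voters of realistic size, protecting minorities of size $\epsilon$ takes about $1/\epsilon$ statements per person, and longer ballots save at most logarithmic factors in the number of voters. With unlimited participation, the requirement falls to about $1/\sqrt\epsilon$. The lower bound in the second case applies to any method of aggregation. For instance, no amount of unlinked feedback on four statements at a time can rule out that the chosen statement is the least favorite of a sixth of the population.

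Some gaps remain. Our bounds on $\epsilon^*(k)$ differ by a factor of about $1.45$ for large $k$, and we do not know whether the lower bound $1/\lfloor(k+1)^2/4\rfloor$ is exact beyond $k=2$. We have not optimized the constants in Algorithm~\ref{alg:main}, and they are too large to be used as stated. For metric distortion, we have no lower bound that matches Theorem~\ref{thm:distortion}, and it is possible that some fixed $k$ already achieves distortion exactly $3$.

Finally, our hard instances let a voter's least favorite statements be unrelated to the rest of her ranking. Opinions about text are presumably more predictable than that. It would be useful to know which assumptions on preferences, or which learned models of them, allow shorter ballots while keeping a guarantee for every coalition.

\end{document}
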